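\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\shD}{\mathscr{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bfm}{\mathbf{m}}
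\newcommand{\bfr}{\mathbf{r}}
\newcommand{\bfh}{\mathbf{h}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\red}{\mathrm{red}}

\title[$b$-functions of arrangements with Fuchsian coefficients]{Roots of $b$-functions of hyperplane arrangements with Fuchsian coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the $n/d$ theorem of Wu and Davis--Yang to coefficients in any Fuchsian connection, with no condition on the rank or the residues, and we enlarge its range of roots. This determines the roots of the $b$-function, apart from at most $r-2$ values for each residue eigenvalue at each dense edge of codimension $r\ge3$. As an application, we obtain an $n/d$ theorem on reductive Lie algebras.
\end{abstract}

\maketitle

\section{Introduction}

We begin with the $n/d$ theorem. Let $A=\{H_1,\dots,H_h\}$ be a central hyperplane arrangement in $\C^n$, with $H_i=(f_i=0)$, and let
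\[f=\prod_i f_i^{d_i},\qquad d_i\ge1,\qquad d=\deg f.\]
An \emph{edge} is an intersection of one or more of the $H_i$. For an edge $W$, put
\[r_W=\operatorname{codim}W,\qquad h_W=\#\{i\mid H_i\supseteq W\},\qquad d_W=\sum_{H_i\supseteq W}d_i,\]
and let $W^o$ be the complement in $W$ of the smaller edges. The edge is \emph{dense} if the hyperplanes containing it form an irreducible arrangement in $\C^n/W$. Budur, Musta\c t\u a and Teitler \cite{BMT} reduced the strong monodromy conjecture for arrangements to the case $k=n$ of the following result.

\begin{theorem}[Wu \cite{Wu}, Davis--Yang \cite{DY}]\label{thm:wu}
If $A$ is irreducible and essential, then $b_f(-k/d)=0$ for $n\le k\le d$.
\end{theorem}

We study the same question with coefficients. Let $X\subseteq\C^n$ be a Zariski open neighborhood of $0$. A \emph{Fuchsian connection} along $A$ is a nonzero vector bundle $\cE$ on $X$ with an integrable meromorphic connection which, in local frames, has the form
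\[\nabla=\dd+\sum_iM_i\,\frac{\dd f_i}{f_i}+(\text{regular terms}),\]
where the matrices $M_i$ are regular. Examples are $\cO_X\cdot\prod f_i^{c_i}$ with $c_i\in\C$, and the Knizhnik--Zamolodchikov connections. The residue $R_i=M_i|_{H_i}$ is an endomorphism of $\cE|_{H_i}$, and we set
\[R_W=\sum_{H_i\supseteq W}R_i|_W.\]
For dense $W$, the eigenvalues of $R_W$ are constant (see \S\ref{sec:wonderful}). The $b$-function $b_{f,\cE}$ is the monic polynomial of least degree such that
\[b_{f,\cE}(s)\,\cE f^s\subseteq\shD_X[s]\cdot\cE f^{s+1}.\]
For the trivial connection on $\C^n$ it is $b_f$.

Most earlier work concerns trivial coefficients. Davis and Yang \cite{DY} also prove the multivariable $n/d$ conjecture; see also \cite{TX}. Budur, Shi and Zuo \cite{BSZ} attach a root in $[-1,0)$ to every boundary divisor of the log canonical modification of a hypersurface. For reduced arrangements, Saito \cite{Sai} proved that the roots exceed $-2+1/d$ when $d>1$. They are known for generic arrangements \cite{Wal05} and free arrangements \cite{Bath20}, and up to one value in rank three \cite{Bath3}. For tame and free arrangements, Bath \cite{Bath20} also treats the rank one coefficients given by divisors of $f$.

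For a dense edge $W$, set
\[k_W^-=d_W+\max\{r_W-1,\ h_W-r_W\},\qquad k_W^+=d_W+\max\{0,\ h_W-2\}.\]
Let $S^\pm$ be the set of all numbers
\[-\frac{k+\lambda}{d_W},\qquad W\text{ dense},\quad\lambda\text{ an eigenvalue of }R_W,\quad k\in\Z,\quad r_W\le k\le k_W^\pm.\]
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $A$ be any central arrangement, let $f$ be as above, and let $\cE$ be any Fuchsian connection along $A$.
\begin{enumerate}
\item Every element of $S^-$ is a root of $b_{f,\cE}$.
\item If $r_W\le k<r_W+d_W$, the multiplicity of the root $-(k+\lambda)/d_W$ is at least the size of every Jordan block of $R_W(z)$ with eigenvalue $\lambda$, for $z\in W^o\cap X$.
\item Every root of $b_{f,\cE}$ lies in $S^+$.
\end{enumerate}
\end{theorem}

For the trivial connection, (1) extends the range in Theorem \ref{thm:wu} to
\[n\le k\le d+\max\{n-1,h-n\}.\]
For every $\cE$, the theorem determines the largest root in each class modulo $\Z$.

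Both bounds are attained, already for reduced $f$ and trivial $\cE$. The set of roots is $S^-$ for free arrangements \cite{Bath20} and $S^+$ for generic ones \cite{Wal05}. We do not decide the values $k_W^-<k\le k_W^+$. There are none if $r_W\le2$ or $h_W=r_W+1$, and at most $r_W-2$ otherwise. By \cite[Ex.~5.10]{Wal17}, they cannot be decided from the intersection lattice and the residue eigenvalues.

We give two applications. For a polynomial $g$, the topological zeta function $Z_{f,g}(s)$ is defined as in \cite{DL}, with $K_{Y/X}$ replaced by the divisor of the pullback of $g\,\dd x$.

\begin{coro}\label{cor:zeta}
If $g=\prod f_i^{c_i}$ with $c_i\in\Z_{\ge0}$, then every pole of $Z_{f,g}(s)$ is a root of $b_{f,\cO\cdot g}$.
\end{coro}

\begin{coro}\label{cor:lie}
Let $\fg$ be a complex reductive Lie algebra of rank $n$ with $p$ positive roots, and let $F$ be a homogeneous invariant polynomial of degree $d$ on $\fg$. Assume that the restriction of $F$ to a Cartan subalgebra defines an irreducible essential arrangement of $h$ hyperplanes which contains the root hyperplanes. Then
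\[b_F(-k/d)=0\quad\text{for}\quad n+p\le k\le d+p+\max\{n-1,h-n\}.\]
In particular, $-\dim\fg/d$ is a root of $b_F$.
\end{coro}

The abelian case of Corollary \ref{cor:lie} contains Theorem \ref{thm:wu}.

As in \cite{Wu}, we push forward a relative $\shD$-module from the wonderful model and detect its generator by a vanishing theorem on the exceptional divisor. Wu's argument first removes resonances by passing to a suitable edge, and it uses the negativity of the roots of $b_f$. We show instead that the direct image has no $\C[s]$-torsion for any residues (Proposition \ref{prop:lattice}). This plays the role of the flatness theorem for multivariate $V$-filtrations in \cite{DY}, and it gives $d_W$ consecutive roots for each edge. The remaining roots in $S^-$ come from Poincar\'e duality for a generic twist of $\cE$, followed by specialization. The proof of (3) adapts the method of Bath \cite{Bath24} and uses his regularity theorem.

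\section{Vanishing on the Wonderful Model}\label{sec:wonderful}

Let $\mu\colon Y\to X$ be the wonderful model of $A$ with respect to the dense edges \cite{DCP,STV}. It is the closure of $X\setminus(f=0)$ in $X\times\prod_W\P(\C^n/W)$. Its boundary $B=\sum_WB_W$ has simple normal crossings, with one component for each dense edge, and
\[K_{Y/X}=\sum_W(r_W-1)B_W,\qquad\mu^*H_i=\sum_{W\subseteq H_i}B_W.\]
The connection $\mu^*\cE$ is logarithmic, with residue $\mu^*R_W$ along $B_W$. In particular, the characteristic polynomial of $R_W$ is constant.

If $\{0\}$ is a dense edge, we write $E=B_{\{0\}}$ and $B_E=(B-E)|_E$. The natural map $\pi\colon E\to\P^{n-1}$ identifies $U=E\setminus B_E$ with the complement of the projectivized arrangement, and $\cO_Y(-E)|_E=\pi^*\cO(1)$.

\begin{lemma}\label{lm:gen}
The bundle $\Omega^1_Y(\log B)$ is generated by the forms $\dd x_a$ and $\dd\log f_i$. If $\{0\}$ is dense, $\Omega^1_E(\log B_E)$ is generated by the forms $\sum c_i\,\dd\log f_i$ with $\sum c_i=0$.
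\end{lemma}
\begin{proof}
Ratios $f_i/f_j$ give affine coordinates on each $\P(\C^n/W)$, so the span of our forms contains $\Omega^1_Y$. The components of $B$ through a point are indexed by a nested set. Each member $W$ of this set lies in a hyperplane which contains only the members $W'\subseteq W$. The logarithmic differentials of these hyperplanes have a unitriangular matrix of residues, which proves the first claim. For the second, restrict to $E$, where the $\dd x_a$ vanish, and take the kernel of the residue along $E$.
\end{proof}

Let $\xi$ denote the coordinates on the dual space of $\C^n$. On $Y\times\C^n$, let $\mathrm{Kos}$ be the Koszul complex of the section $\sum\xi_a\,\dd x_a$ of $\Omega^1_Y(\log B)$, with $\bigwedge^p\cT_Y(-\log B)$ in degree $-p$. Put $\nu=\mu\times\mathrm{id}\colon Y\times\C^n\to T^*X$.

\begin{lemma}\label{lm:van}
The following hold.
\begin{enumerate}
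\item $R^q\mu_*\Omega^p_Y(\log B)=0$ for $q>0$.
\item $\cH^iR\nu_*\mathrm{Kos}=0$ for $i<0$.
\item If $\{0\}$ is dense, then $H^q\big(E,\bigwedge^p\cT_E(-\log B_E)\big)=0$ for $q<p$.
\end{enumerate}
\end{lemma}

Part (1) is a relative form of a vanishing in \cite{ESV}, and (3) is the vanishing lemma of \cite[\S4]{Wu}. We deduce (2) and (3) from the Grauert--Riemenschneider theorem on varieties of critical points (cf.\ \cite{CDFV}).

\begin{proof}
(1) These sheaves are the same for all log resolutions that are isomorphisms over the complement \cite[Thm.~31.1]{MP}. The pair $(Y,B-B_{H_1})$ is such a resolution of $A\setminus\{H_1\}$, and $B_{H_1}\to H_1$ is one of the arrangement induced on $H_1$. The claim follows from the residue sequence along $B_{H_1}$ by induction on $h$.

(2) Let $Z\subseteq Y\times\C^n\times\C^h$ be the zero locus of
\[\eta=\sum\xi_a\,\dd x_a+\sum c_i\,\dd\log f_i.\]
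By Lemma \ref{lm:gen}, $Z$ is a vector subbundle over $Y$ of codimension $n$. By adjunction, the complex $(\Omega_Y^\bullet(\log B)\otimes\omega_Y,\eta\wedge)$ on $Y\times\C^n\times\C^h$ is quasi-isomorphic to $\omega_Z[-n]$. The map $Z\to T^*X\times\C^h$ is proper and birational onto its image, so $\omega_Z$ has no higher direct images. Let $G$ be the restriction of this complex to $c=0$. Derived base change shows that $R\nu_*G$ lies in degrees $\le n$.

Constant vector fields parallel to an edge $W$ lift to logarithmic vector fields near $\mu^{-1}(W^o)$. Hence $R\nu_*G$ is supported on the union of the zero section and the conormal bundles of the edges, which has codimension $n$. Grothendieck duality gives
\[R\nu_*\mathrm{Kos}\simeq R\mathcal{H}om(R\nu_*G,\cO_{T^*X}).\]
The sheaf $\mathcal{E}xt^a(\cH^bR\nu_*G,\cO)$ vanishes unless $a\ge n\ge b$, and (2) follows.

(3) Let $\Sigma\subseteq E\times\{c\mid\sum c_i=0\}$ be the zero locus of $\sum c_i\,\dd\log f_i$. It is smooth of dimension $h-1$ by Lemma \ref{lm:gen}. Since $\{0\}$ is dense, $\chi(U)\ne0$ \cite{Cra,STV}, so every section of $\Omega^1_E(\log B_E)$ has a zero. Thus $\Sigma\to\C^{h-1}$ is surjective, and hence generically finite. The argument in (2) applies, and at $c=0$ the differential is zero. Therefore $H^q(E,\Omega^p_E(\log B_E)\otimes\omega_E)=0$ for $p+q>n-1$. Now apply Serre duality.
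\end{proof}

As in \cite{Wu}, part (3) and the hypercohomology spectral sequence give the following.

\begin{coro}\label{cor:inj}
Assume that $\{0\}$ is dense. Let $V$ be a finite-dimensional vector space, and let $C$ be a complex on $E$ with $\C$-linear differentials and $C^{-p}=\bigwedge^p\cT_E(-\log B_E)\otimes V$. Then $V=H^0(E,C^0)\to\mathbb H^0(E,C)$ is injective.
\end{coro}

\section{A Lattice of Relative $\shD$-modules}\label{sec:lattice}

We work with the right $\shD_X[s]$-module $\cM=\omega_X\otimes\cE[s,1/f]f^s$. For an $\cO_X$-submodule $\cE'\subseteq\cE$, let $\cN(\cE')\subseteq\cM$ be the submodule generated by $\omega_X\otimes\cE'f^s$, and put $\cN=\cN(\cE)$. The substitution $s\mapsto s+1$ is a $\shD_X$-linear automorphism $\tau$ of $\cM$, and $b_{f,\cE}$ is the minimal polynomial of $s$ on $\cN/\tau\cN$. A subscript $\sigma\in\C$ denotes localization at the ideal $(s-\sigma)$. Thus
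\begin{equation}\label{eq:root}
b_{f,\cE}(\sigma)=0\iff\cN_\sigma\ne(\tau\cN)_\sigma.
\end{equation}

For a tuple of integers $\bfm=(m_W)$ indexed by the dense edges, consider the logarithmic de Rham complex
\[K(\bfm)=\Omega_Y^{n+\bullet}(\log B)\Big(-\sum_Wm_WB_W\Big)\otimes\mu^*\big(\cE[s]f^s\otimes_{\cO_X}\shD_X\big).\]
Its differential uses the left action on $\shD_X$ and commutes with the right action. The cohomology sheaves of
\[P(\bfm)=R\mu_*K(\bfm)\]
are coherent right $\shD_X[s]$-modules. If we allow arbitrary poles along $B$, the direct image becomes the standard resolution of $\cM$. So we have compatible morphisms $P(\bfm)\to\cM$.

Write $\bfr=(r_W)$, $\bfh=(h_W)$ and $\mathbf d=(d_W)$, and let $\bfe_W$ be the standard basis vectors.

\begin{lemma}\label{lm:res}
If $d_W\sigma+m_W+R_W$ is invertible, then $K(\bfm+\bfe_W)_\sigma\to K(\bfm)_\sigma$ is a quasi-isomorphism.
\end{lemma}
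\begin{proof}
Take local coordinates adapted to $B$, with $B_W=(y=0)$. On the quotient complex, the Lie derivative along $y\partial_y$ equals $d_Ws+m_W+R_W$. It is invertible, and it is homotopic to zero by Cartan's formula.
\end{proof}

\begin{prop}\label{prop:lattice}
The module $\Lambda\coloneqq\cH^0P(\bfr)$ embeds in $\cM$ and contains $\cN$. Moreover:
\begin{enumerate}
\item if $d_W\sigma+k+R_W$ is invertible for all dense $W$ and $r_W\le k<h_W$, then $\Lambda_\sigma=\cN_\sigma$;
\item if it is invertible for all dense $W$ and $r_W\le k<r_W+d_W$, then $\Lambda_\sigma=(\tau\Lambda)_\sigma$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $\omega_Y(B-\sum r_WB_W)=\mu^*\omega_X$, we have
\[K(\bfr)^{-p}=\textstyle\bigwedge^p\cT_Y(-\log B)\otimes\mu^*(\omega_X\otimes\cE[s]f^s\otimes\shD_X).\]
For any $\sigma\in\C$, filter $K(\bfr)/(s-\sigma)$ by taking, at step $a$, operators of order $\le a-p$ in degree $-p$. This filtration is exhaustive and bounded below. Its associated graded complex is $\mathrm{Kos}\otimes\mu^*(\omega_X\otimes\cE)$, which does not involve $\nabla$ or $\sigma$. Lemma \ref{lm:van}(2) gives
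\[\cH^{-1}R\mu_*\big(K(\bfr)/(s-\sigma)\big)=0,\]
so $s-\sigma$ is injective on $\Lambda$. Thus $\Lambda$ has no $\C[s]$-torsion. By Lemma \ref{lm:res}, the map $\Lambda\to\cM$ becomes an isomorphism over $\C(s)$, so it is injective. Its image contains $\cN$, by the formula for $K(\bfr)^0$.

We have $\sum h_WB_W=\operatorname{div}(\mu^*f_\red)$, where $f_\red=\prod f_i$. Lemma \ref{lm:van}(1) therefore gives
\begin{equation}\label{eq:Ph}
P(\bfh)\simeq\mu_*K(\bfh).
\end{equation}
This complex lies in degrees $\le0$. Its $\cH^0$ is generated by $f_\red\,\mu_*\omega_Y(B)\otimes\cE f^s$, and $f_\red\,\mu_*\omega_Y(B)\subseteq\omega_X$. So the image of $\cH^0P(\bfh)$ lies in $\cN$, and (1) follows from Lemma \ref{lm:res}. So does (2), because $\tau\Lambda$ is the image of $\cH^0P(\bfr+\mathbf d)$.
\end{proof}

For the rest of this section, assume that $\{0\}$ is dense. Let $\fm$ be the ideal of the origin, and set
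\[\cB=\shD_X/\fm\shD_X,\qquad V=\cE/\fm\cE,\qquad R=R_{\{0\}},\qquad V_l=V[s]/(ds+l+R)V[s].\]
Thus $V_l$ is $V$ with $s$ acting by $-(l+R)/d$. The leading part $\dd+\sum R_i(0)\,\dd\log f_i$ of $\nabla$ is integrable, so $R$ commutes with each $R_i(0)$. Viewing sections of $\cO(l)$ as homogeneous functions, we see that
\[\dd+\sum_i\big(R_i(0)+d_is\big)\,\dd\log f_i\]
defines a Fuchsian connection on $\cG_l\coloneqq\cO_{\P^{n-1}}(l)\otimes V_l$.

\begin{lemma}\label{lm:E}
Put $l=m_{\{0\}}$. Contraction with the Euler field gives a $\shD_X[s]$-linear quasi-isomorphism
\[K(\bfm)/K(\bfm+\bfe_{\{0\}})\longrightarrow C(\bfm)\otimes_\C\cB,\]
where
\[C(\bfm)=\Omega_E^{n-1+\bullet}(\log B_E)\otimes\pi^*\cG_l\Big(-\sum_{W\ne\{0\}}m_WB_W|_E\Big).\]
\end{lemma}
\begin{proof}
The $\dd x_a$ vanish in $\Omega^1_Y(\log B)|_E$, so the connection on $\mu^*\shD_X|_E=\cO_E\otimes\cB$ is trivial. Hence the quotient is $C'\otimes\cB$, where $C'$ is the restriction to $E$ of the complex defined without the factor $\shD_X$.

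Let $\iota$ be the contraction with the Euler field, which is a nowhere vanishing section of $\cT_Y(-\log B)|_E$. On $C'$ we have $\ker\iota=\iota C'$, and $\nabla\iota+\iota\nabla$ is the injective map $\rho=ds+l+R$. Up to signs, $\iota$ identifies $C'/(\iota C'+\rho C')$ with $C(\bfm)$. It remains to see that $\iota C'+\rho C'$ is acyclic. Subtracting $\nabla\iota b$ from a cycle $\iota a+\rho b$ leaves a cycle in $\iota C'$. Such a cycle is killed by $\rho$, so it is zero.
\end{proof}

\begin{prop}\label{prop:delta}
There is a surjective $\shD_X[s]$-linear map $\cN\to V_n\otimes\cB$ that kills $\cN(\fm\cE)$.
\end{prop}
\begin{proof}
Lemma \ref{lm:E} gives a map $\Lambda\to\mathbb H^0(E,C(\bfr))\otimes\cB$. The terms of $C(\bfr)$ are $\bigwedge^p\cT_E(-\log B_E)\otimes V_n$, so $V_n$ embeds in $\mathbb H^0(E,C(\bfr))$ by Corollary \ref{cor:inj}. A generator $\dd x\otimes uf^s$ of $\cN\subseteq\Lambda$ is sent to $u(0)\otimes1$.
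\end{proof}

\section{Logarithmic Forms along the Arrangement}\label{sec:log}

In this section we use the analytic topology. Let $\cA^p$ be the sheaf of holomorphic $p$-forms whose pullback to each hyperplane is zero. Equivalently, $\cA^p=f_\red\,\Omega^p(\log A)$, where $\Omega^p(\log A)$ is the reflexive sheaf of logarithmic forms in the sense of K.~Saito.

A germ $\cG$ of a Fuchsian connection at $0$ gives a complex $\cA(\cG)=\cA^\bullet\otimes\cG$. In the next two lemmas, $R_i$ and $R_W$ are the residues of $\cG$, and $R=\sum_iR_i(0)$. Choose a frame, and filter the stalk at $0$ by degree, with $\deg x_a=\deg\dd x_a=1$. The associated graded complex consists of polynomial forms, with differential $\dd+\sum R_i(0)\,\dd\log f_i$. The first lemma is the Euler homotopy of \cite{CNM}.

\begin{lemma}\label{lm:euler}
If $k+R$ is invertible for all integers $k\ge l$, then the part of the stalk $\cA(\cG)_0$ of degree $\ge l$ is acyclic.
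\end{lemma}
\begin{proof}
The Lie derivative along the Euler field is homotopic to zero. On forms of degree $k$ it acts by $k+R+\sum_{j\ge1}Q_j$, where $Q_j$ is homogeneous of degree $j$ and the series converges. We invert it by the recursion
\[\eta_k=(k+R)^{-1}\Big(\zeta_k-\sum_{j\ge1}Q_j\eta_{k-j}\Big).\]
The norms of $(k+R)^{-1}$ are bounded. So the $\eta_k$ grow at most geometrically if the $\zeta_k$ do, and the solution converges.
\end{proof}

We use the following theorem of Bath \cite{Bath24}: if $A$ is central and essential, then the graded modules of polynomial logarithmic forms $\Omega^p(\log A)$ have Castelnuovo--Mumford regularity at most $0$. These modules are reflexive, so for $n\ge2$ we get
\begin{equation}\label{eq:reg}
H^q_\fm\big(\Omega^p(\log A)\big)_l=0\qquad\text{for all }p,q\text{ and }l\ge-1.
\end{equation}

\begin{lemma}\label{lm:acyclic}
Assume that $k+R_W$ is invertible for all dense $W$ and $r_W\le k\le k_W^+$. Then the stalk at $0$ of $\cA(\cG)/f\cA(\cG)$ is acyclic, and so is each of its graded pieces.
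\end{lemma}
\begin{proof}
By Lemma \ref{lm:euler}, applied to $\cG$ and $f\cG$ with $l\gg0$, it suffices to treat the graded pieces. So we may assume $\nabla=\dd+\sum R_i\,\dd\log f_i$ with constant $R_i$. We write $\cA$ for the polynomial complex and use induction on $n$. By Cartan's formula, the piece of degree $k$ is acyclic whenever $k+R$ is invertible. This settles $n=1$, where only the degrees $1,\dots,d$ occur.

Suppose that $A=A'\times A''$ is a product of arrangements in smaller dimensions, one of which may be empty, and write $f=f'f''$. Filter $\cA/f'\cA$ by the form degree in the second factor. The successive quotients are direct sums of shifts of the corresponding complex for $A'$, so they are acyclic. The complex $f'\cA/f\cA$ is treated symmetrically.

Now let $A$ be irreducible and essential, with $n\ge2$. Comparison with $n$ independent hyperplanes of $A$ shows that $\cA_k=0$ for $k<n$. For $n\le k\le d+h-2$, the hypothesis at $\{0\}$ applies. For $k\ge d+h-1$, \eqref{eq:reg} shows that $(\cA/f\cA)_k$ computes the hypercohomology of the associated complex of coherent sheaves on $\P^{n-1}$. By GAGA, we may compute this analytically. On the chart $x_a=1$, separating the terms that contain $\dd x_a$ presents this complex as an extension of two shifted copies of the complex of the lemma for the restricted connection. Its stalks are acyclic by induction.
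\end{proof}

Let $\Omega$ be the contraction of $\dd x$ with the Euler field.

\begin{lemma}\label{lm:span}
Assume that $\{0\}$ is dense and $0\le j\le h-2n$. Let $\cG=\cO(n+j)\otimes V$ be a Fuchsian connection on $\P^{n-1}$ along the projectivized arrangement $\bar A$. Assume that at each point of $\bar A$, the sum of the residues has no integer eigenvalue. Then the forms in $\C[x]_j\,\Omega\otimes V$ do not span $H^{n-1}_{\mathrm{dR}}(U,\cG)$.
\end{lemma}
\begin{proof}
The inequality $h\ge2n$ forces $n\ge2$. By Lemma \ref{lm:euler}, the complexes $\cA(\cG)$ and $\cA(\cG^\vee(\bar A))$ on $\P^{n-1}$ have acyclic stalks along $\bar A$. So they compute the compactly supported cohomology of $\cG$ and $\cG^\vee$ on $U$. This agrees with the ordinary cohomology, since no local monodromy around a component of $B_E$ has eigenvalue $1$. Hence the wedge product
\[\cA(\cG)\otimes_\C\cA(\cG^\vee(\bar A))\longrightarrow\Omega^\bullet_{\P^{n-1}}\]
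induces the perfect Poincar\'e pairing in degree $n-1$. Classes of global sections of the two top terms pair to zero, because their product factors through $\Omega^{2n-2}_{\P^{n-1}}=0$.

The forms in the statement are global sections of the top term of $\cA(\cG)$. For $0\ne v\in V^*$, the form
\[\eta\otimes v,\qquad\eta=f_1^{\,h-2n-j}\,\Omega/f_\red,\]
is a global section of the top term of $\cA(\cG^\vee(\bar A))$. It suffices to show that its class is nonzero. Since $\eta$ has no zeros on $U$, we can twist $\pi^*\cG^\vee$ by a divisor supported on $B_E$ so that the top term of its logarithmic de Rham complex is $\cO_E\,\eta\otimes V^*$. This complex computes $H^\bullet_{\mathrm{dR}}(U,\cG^\vee)$, as its residues have no integer eigenvalues. Now apply Corollary \ref{cor:inj}.
\end{proof}

\section{Proof of the main result}

We first find values of $s$ at which the lattices $\cN$ and $\Lambda$ differ.

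\begin{prop}\label{prop:gap}
Assume that $\{0\}$ is dense. Let $\alpha=-(n+j+\lambda)/d$, where $\lambda$ is an eigenvalue of $R$ and $0\le j\le h-2n$. Then $\cN_\alpha\ne\Lambda_\alpha$.
\end{prop}
\begin{proof}
We choose the expression of $\alpha$ with $j$ minimal, so that $d\alpha+n+i+R$ is invertible for $0\le i<j$. Choose $a_i\in\C$ with $\sum a_i=0$ and $a_W\coloneqq\sum_{H_i\supseteq W}a_i\ne0$ for every edge $W\ne\{0\}$. Consider the connections
\[\nabla^t=\nabla+t\sum a_i\,\dd\log f_i,\]
with lattices $\cN^t\subseteq\Lambda^t$. The endomorphism $R$ does not depend on $t$.

\emph{Step 1: very general $t$.} Fix $t\in\C$ such that $R_W(0)+d_W\alpha+ta_W$ has no integer eigenvalue for any edge $W\ne\{0\}$. This excludes countably many values. In this step, all objects refer to $\nabla^t$.

By Lemma \ref{lm:res}, $P(\bfm)_\alpha$ depends only on $l=m_{\{0\}}$; call it $P_l$. Lemma \ref{lm:E} gives distinguished triangles
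\[P_{l+1}\longrightarrow P_l\longrightarrow R\Gamma_{\mathrm{dR}}(U,\cG_{l,\alpha})[n-1]\otimes\cB\xrightarrow{+1}.\]
Here $\cG_{l,\alpha}$ is the summand of $\cG_l$ on which $s-\alpha$ is nilpotent. The third term lies in degrees $\le0$ because $U$ is affine, and so does $P_h$ by \eqref{eq:Ph}. Hence $P_l$ lies in degrees $\le0$ for all $l\le h$. Also $P_n\simeq P_{n+j}$ by the minimality of $j$. We obtain a surjection
\[\phi\colon\Lambda^t_\alpha\longrightarrow H^{n-1}_{\mathrm{dR}}(U,\cG_{n+j,\alpha})\otimes\cB.\]

Let $\theta$ be the Euler field. In left module notation,
\[\sum_a\partial_a(x_auf^s)=(ds+n+\nabla^t_\theta)(u)\,f^s,\]
and $\nabla^t_\theta$ acts on $\fm^i\cE/\fm^{i+1}\cE$ by $i+R$. Applying this for $i=0,\dots,j-1$ gives $\cN^t_\alpha=\cN^t(\fm^j\cE)_\alpha$. Therefore $\phi(\cN^t_\alpha)\subseteq H'\otimes\cB$, where $H'$ is spanned by the classes of the forms in $\C[x]_j\,\Omega\otimes V_{n+j,\alpha}$. By Lemma \ref{lm:span}, $H'$ is a proper subspace. So $\Lambda^t/\cN^t$ has a nonzero quotient on which $s$ acts by $\alpha$.

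\emph{Step 2: specialization to $t=0$.} Treat $t$ as an indeterminate, and let $\widetilde P$ be the complex $P(\bfr)$ formed over $\C[s,t]$. Set
\[\cQ=\operatorname{coker}\big(\omega_X\otimes\cE\otimes\shD_X[s,t]\to\cH^0\widetilde P\big)\big/(s-\alpha).\]
This is a coherent $\shD_X[t]$-module. For $t_0\in\C$, the long exact sequence gives an injection
\begin{equation}\label{eq:spec}
\cH^0\widetilde P/(t-t_0)\hookrightarrow\Lambda^{t_0}.
\end{equation}
Its cokernel is the kernel of $t-t_0$ on the coherent module $\cH^1\widetilde P$, so \eqref{eq:spec} is bijective for all but finitely many $t_0$. By Step 1, $\cQ/(t-t_0)\ne0$ for infinitely many $t_0$. Hence the quotient $\cQ'$ of $\cQ$ by its $\C[t]$-torsion is nonzero.

For $W\ne\{0\}$ and $k\in\Z$, the endomorphism $d_Ws+k+R_W+ta_W$ becomes invertible after localizing $\C[s,t]$ at $(s-\alpha)$. The proof of Proposition \ref{prop:lattice}(1) then shows that $\cQ$ is $\C[t]$-torsion on $X\setminus\{0\}$. So $\cQ'$ is supported at $0$. By Kashiwara's equivalence, $\cQ'$ is the tensor product of $\cB$ with a nonzero free $\C[t]$-module of finite rank. Thus $\cQ/t\cQ\ne0$. By \eqref{eq:spec} at $t_0=0$, this is a subquotient of $\Lambda/\cN$, and $s$ acts on it by $\alpha$.
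\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $W=(x_1=\dots=x_r=0)$ be an edge, and let $z\in W^o\cap X$. Near $z$, the constant vector fields parallel to $W$ preserve $\cE[s]f^s$ and $\cE[s]f^{s+1}$. So the functional equation can be written near $z$ using only $\partial_1,\dots,\partial_r$, and it restricts to the transversal slice through $z$. On the slice, the connection is Fuchsian near $z$. The factors of $f$ that do not vanish on $W$ are units, and they do not affect the $b$-function. It therefore suffices to prove (1) and (2) for the dense edge $W=\{0\}$.

Let $n\le k<n+d$, and choose a divisor $g$ of $f$ of degree $k-n$. Then $g\cE$ is a Fuchsian connection, with residue $R+k-n$ at the origin. Since $f/g\in\fm$, we have
\[\tau\cN\subseteq\cN(\fm g\cE)\subseteq\cN(g\cE)\subseteq\cN.\]
By Proposition \ref{prop:delta} for $g\cE$, the module $V_k\otimes\cB$ is a subquotient of $\cN/\tau\cN$. So $b_{f,\cE}$ annihilates the endomorphism $-(k+R)/d$. This proves (2), and it proves (1) for $r_W\le k<r_W+d_W$ and every dense $W$.

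Next let $\sigma=-(k+\lambda)/d$ with $n+d\le k\le d+h-n$, and suppose that $\sigma$ is not a root. By what we have just proved, $d_W\sigma+k'+R_W$ is invertible for all dense $W$ and $r_W\le k'<r_W+d_W$. As $h_W\le d_W$, both parts of Proposition \ref{prop:lattice} apply. Together with \eqref{eq:root}, they give
\[(\tau\cN)_\sigma=\cN_\sigma=\Lambda_\sigma=(\tau\Lambda)_\sigma.\]
Applying $\tau^{-1}$ gives $\cN_{\sigma+1}=\Lambda_{\sigma+1}$. This contradicts Proposition \ref{prop:gap} with $j=k-n-d$, and (1) follows.

For (3), suppose that $\sigma\notin S^+$ is a root. Then
\[\cL=\cN/\big(\tau\cN+(s-\sigma)\cN\big)\ne0.\]
Let $\cL_0\subseteq\cL$ be the image of $\omega_X\otimes\cE f^s$. Near each $W^o$, this coherent sheaf is stable under the constant vector fields parallel to $W$. So its support, which equals that of $\cL$, is a union of edges. Let $W=(x_1=\dots=x_r=0)$ be a component of the support. Near $W^o$ we have $\cL=\cL_0\cdot\C[\partial_1,\dots,\partial_r]$. Hence
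\[\overline{\cL}=\cL\Big/\sum_{a\le r}\cL\,\partial_a\]
is a quotient of $\cL_0$ as an $\cO_W$-module, and it is nonzero by Kashiwara's equivalence.

Choose $z\in W^o$ at which $\overline{\cL}$ has a nonzero fiber. Let $\cG$ be the restriction of $(\cE,\nabla+\sigma\,\dd\log f)$ to the transversal slice through $z$. The fiber is a quotient of the top term of $\cA(\cG)_z$. The quotient map kills exact forms, multiples of $f$, and all forms of large degree. Hence some graded piece of $\cA(\cG)_z/f\cA(\cG)_z$ has nonzero top cohomology. Since $\sigma\notin S^+$, this contradicts Lemma \ref{lm:acyclic}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:zeta}]
For $\cE=\cO\cdot g$ we have $R_W=\sum_{H_i\supseteq W}c_i$. Computing $Z_{f,g}$ on the wonderful model shows that each pole is of the form $-(r_W+R_W)/d_W$ with $W$ dense. These numbers lie in $S^-$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lie}]
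Let $\ft$ be the Cartan subalgebra, let $f=F|_\ft$, and let $\delta$ be the product of the positive roots. By Harish-Chandra's theorem \cite{HC}, for each invariant polynomial differential operator $Q$ on $\fg$ there is a polynomial differential operator $Q'$ on $\ft$ such that
\[\delta\cdot(Q\varphi)|_\ft=Q'(\delta\cdot\varphi|_\ft)\]
for all invariant polynomials $\varphi$. By averaging, the operator in the equation $Q(s)F^{s+1}=b_F(s)F^s$ can be taken to be invariant. Then
\[Q'(s)\,\delta f^{s+1}=b_F(s)\,\delta f^s\]
for all integers $s\ge0$, and hence identically in $s$. So $b_{f,\cO\cdot\delta}$ divides $b_F$. The connection $\cO\cdot\delta$ is Fuchsian along the arrangement of $f$, with $R_{\{0\}}=p$, and Theorem \ref{thm:main}(1) gives the stated range.

Finally, $f$ is invariant under the Weyl group, so it vanishes to even order along each root hyperplane. Thus $2p\le d$, and $\dim\fg=n+2p$ lies in that range.
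\end{proof}

\end{document}
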